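\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\te}{{\tilde{\eta}}}

\title{A Telescoping Proof of the Discretized Ergodic\\ Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the $q$-order ergodic Central Limit Theorem (CLT) of Pag\`es and Rey \cite{PR}. This theorem describes the fluctuations of the weighted empirical measures of a decreasing step scheme for a Feller process, and leads to the rate $n^{q/(2q+1)}$. Instead of expanding the empirical sum along the path, we correct the test function at each step. The decomposition into a martingale and a bias is then a one-line telescoping identity, valid for all steps and weights, and the order $q$ plays no part in the probabilistic argument. We finally give correctors in closed form for schemes of weak order $q$. They yield the CLT, with Bhattacharya's variance, for every $q$ and without any quadrature rule.
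\end{abstract}

\section{Introduction}

In this paper, we simplify the proof of the main theorem of \cite{PR}, which concerns the approximation of an invariant distribution $\nu$ of a Feller process $(X_t)_{t\geqslant0}$ with generator $A$. Its model is the CLT of Bhattacharya \cite{Bha}: if $X$ is stationary and ergodic and $f\in\mathcal{D}(A)$, the law of $t^{-1/2}\int_0^tAf(X_s)ds$ tends to $\mathcal{N}(0,-2\nu(fAf))$. In a simulation, $X$ is replaced by a Markov chain $(Y_n)$ with time steps $\gamma_n\to0$, and the integral by a sum
\begin{equation}\label{eq:T}
T_n=\sum_{k=1}^n\eta_kAf(Y_{k-1}).
\end{equation}
This creates a bias, which competes with the Gaussian fluctuations.

For the Euler scheme of a Brownian diffusion, Lamberton and Pag\`es \cite{LP} split $T_n$ into a boundary term, a martingale and a bias, and found the rate $n^{1/3}$. Panloup \cite{Pan} treated L\'evy driven equations, and faster rates were reached by multilevel extrapolation in \cite{PP}. For schemes of higher weak order, Mattingly, Stuart and Tretyakov \cite{MST} estimated the error of constant step averages through the Poisson equation. Chen, Ding and Carin \cite{CDC} gave mean square bounds of order $n^{-2q/(2q+1)}$ for diffusion schemes of order $q$, with decreasing steps and $\eta=\gamma$.

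Working in the abstract setting of \cite{PR20}, Pag\`es and Rey \cite[Theorem 3.2]{PR} obtained a CLT of order $q$, with weights taken from a recursively defined quadrature rule. Their proof is the only one we know. Its core is a pathwise expansion of \eqref{eq:T} on a block of equal steps \cite[Proposition 3.2]{PR}. This expansion is obtained by two nested inductions, in which each $A^jf$ is traded for finite differences along the path while the resulting martingales and remainders are carried along. The bias is then studied by cutting the state space along random compact sets.

We avoid both the expansion and the localization. If $f$ is replaced at step $n$ by an \emph{arbitrary} function $u_n$, the desired decomposition of $T_n$ is a telescoping sum, and its asymptotics follow in a few lines (Theorem \ref{th:gen}). The theorem of \cite{PR} is the case where $u_n$ is a certain polynomial in $\gamma_nA$ applied to $f$. Its hypotheses are phrased with recursively defined operators, so one identity between polynomials is needed to recognize them (Lemma \ref{le:poly}). No result of \cite{PR} or \cite{PR20} is used.

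The ingredients are classical. Writing an additive functional as a martingale plus a coboundary goes back to Gordin and Lif\v{s}ic \cite{GL}, and our correctors are perturbed test functions in the sense of \cite{Kus}. The martingale term is handled as in \cite{PR}, by two theorems from \cite{HH}. The explicit correctors of Section \ref{sec:app} are a periodic variant of the Euler--Maclaurin series; truncated inverses of a discrete generator are used for a related purpose in \cite{LMS}.

Section \ref{sec:gen} contains the telescoping argument. In Section \ref{sec:PR} we state the theorem of \cite{PR} and deduce it, which completes the new proof. Section \ref{sec:app} is a complement. It shows that for a scheme of weak order $q$ our assumptions can be verified for every $q$, even with $\eta=\gamma$. We do not revisit the estimates that are specific to Talay's scheme in \cite[Section 4]{PR}.

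\section{Rate of convergence - An approach by correctors}\label{sec:gen}

\subsection{The abstract framework}

\paragraph{Notations.}
Let $E$ be a locally compact separable metric space, $(P_t)_{t\geqslant0}$ a Feller semigroup with generator $A:\mathcal{D}(A)\subset\mathcal{C}_0(E)\to\mathcal{C}_0(E)$, and $\nu$ an invariant distribution. The steps satisfy $0<\gamma_n\leqslant\overline{\gamma}$, $\gamma_n\to0$ and $\Gamma_n=\gamma_1+\dots+\gamma_n\to\infty$. Given Markov kernels $(\Q_\gamma)_{\gamma>0}$, the scheme $(Y_n)_{n\geqslant0}$, written $(\overline{X}_{\Gamma_n})$ in \cite{PR}, is adapted to a filtration $(\mathcal{F}_n)$, and the law of $Y_n$ given $\mathcal{F}_{n-1}$ is $\Q_{\gamma_n}(Y_{n-1},\cdot)$. We write $\E_n=\E[\,\cdot\,\vert\mathcal{F}_n]$. For a real sequence $\alpha$, let
\[
H_{\alpha,n}=\sum_{k=1}^n\alpha_k,\qquad
\nu_n^\alpha=\frac1{H_{\alpha,n}}\sum_{k=1}^n\alpha_k\delta_{Y_{k-1}}.
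\]
The finitely many indices at which a denominator vanishes are ignored. We fix a test function $f$ and real weights $\eta$, and set $H_n=H_{\eta,n}$, so that $T_n=H_n\nu_n^\eta(Af)$.

\paragraph{Correctors.}
We call \emph{correctors} any Borel functions $(u_n)_{n\geqslant0}$ on $E$ such that $\Q_{\gamma_n}|u_n|<\infty$ for $n\geqslant1$. They define random variables $B_n$ and functions $R_n$ by
\begin{equation}\label{eq:BR}
B_n=\Q_{\gamma_n}u_n(Y_{n-1})-u_n(Y_n),\qquad
R_n=\eta_nAf+u_{n-1}-\Q_{\gamma_n}u_n.
\end{equation}
Then $\E_{n-1}B_n=0$, and $B_k+R_k(Y_{k-1})=\eta_kAf(Y_{k-1})+u_{k-1}(Y_{k-1})-u_k(Y_k)$. Summing gives
\begin{equation}\label{eq:tel}
T_n=u_n(Y_n)-u_0(Y_0)+\sum_{k=1}^nB_k+\sum_{k=1}^nR_k(Y_{k-1}).
\end{equation}

\subsection{Assumptions on the correctors}

Let $\te$ and $\epsilon$ be non-negative sequences with $H_{\te,n}\to\infty$ and $H_{\epsilon,n}\to\infty$. They measure the bias and the variance of one step.

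\paragraph{Weak approximation assumption.}
There are Borel functions $\M f$ and $G\geqslant0$, and non-negative numbers $\delta_n\to0$ and $\theta_n$ with $\sum\theta_n<\infty$, such that
\[
\mathcal{E}\quad\equiv\quad
\begin{cases}
|R_n-\te_n\M f|\leqslant\delta_n\te_nG+\theta_n\quad\text{on }E,\\[2pt]
\sup_n\nu_n^{\te}(G)<\infty\quad\text{and}\quad\nu_n^{\te}(\M f)\to\nu(\M f)\quad a.s.
\end{cases}
\]

\paragraph{Growth assumption.}
There are constants $\rho\in[1,2]$ and $\sigma^2\geqslant0$, and square integrable $(\mathcal{F}_n)$-martingale increments $(\X_n)$, such that
\[
\mathcal{GC}\quad\equiv\quad
\begin{cases}
(i)& H_{\epsilon,n}^{-1}\sum_{k\leqslant n}\E_{k-1}\X_k^2\xrightarrow{\ \mathbb{P}\ }\sigma^2,\\[3pt]
(ii)& H_{\epsilon,n}^{-1}\sum_{k\leqslant n}\E_{k-1}\big[\X_k^2\one_{\X_k^2>aH_{\epsilon,n}}\big]\xrightarrow{\ \mathbb{P}\ }0\quad\text{for every }a>0,\\[3pt]
(iii)& \sum_nH_{\epsilon,n}^{-\rho/2}\,\E_{n-1}|B_n-\X_n|^\rho<\infty\quad a.s.
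\end{cases}
\]

\subsection{Convergence rate results}

We use two standard facts on martingales.

\begin{proposition}[{\cite[Corollary 3.1 and Theorem 2.18]{HH}}]\label{pr:HH}\leavevmode
\begin{enumerate}[label=\textbf{\Alph*.}]
\item If square integrable martingale increments $(\X_n)$ satisfy $\mathcal{GC}$ (i) and (ii), then $H_{\epsilon,n}^{-1/2}\sum_{k\leqslant n}\X_k$ converges in law to $\mathcal{N}(0,\sigma^2)$.
\item (Chow) Let $(\Delta_n)$ be martingale increments, $\rho\in[1,2]$, and $(b_n)$ a positive, predictable, non-decreasing sequence tending to infinity. If $\sum_nb_n^{-\rho}\,\E_{n-1}|\Delta_n|^\rho<\infty$ a.s., then $b_n^{-1}\sum_{k\leqslant n}\Delta_k\to0$ a.s.
\end{enumerate}
\end{proposition}

For deterministic $(b_n)$, conditional integrability of $\Delta_n$ suffices in \textbf{B}: stop just before the series exceeds a given level. This matters only for unbounded correctors.

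\begin{theorem}\label{th:gen}
Assume $\mathcal{E}$ and $\mathcal{GC}$. Then
\begin{equation}\label{eq:exp}
T_n=u_n(Y_n)+\sqrt{H_{\epsilon,n}}\;\xi_n+H_{\te,n}\,\beta_n,
\end{equation}
where $\xi_n\to\mathcal{N}(0,\sigma^2)$ in law and $\beta_n\to\nu(\M f)$ a.s. If all the $\X_n$ vanish, then $\xi_n\to0$ a.s.
\end{theorem}

\begin{proof}
By \eqref{eq:tel}, the identity \eqref{eq:exp} holds with
\[
\xi_n=\frac1{\sqrt{H_{\epsilon,n}}}\sum_{k\leqslant n}B_k,\qquad
\beta_n=\frac1{H_{\te,n}}\Big(\sum_{k\leqslant n}R_k(Y_{k-1})-u_0(Y_0)\Big).
\]
By $\mathcal{GC}$ (iii) and Proposition \ref{pr:HH} \textbf{B}, $\sum_{k\leqslant n}(B_k-\X_k)=o(\sqrt{H_{\epsilon,n}})$ a.s. With Proposition \ref{pr:HH} \textbf{A}, this gives both claims on $\xi_n$. By $\mathcal{E}$, for $n\geqslant N$,
\[
|\beta_n-\nu_n^{\te}(\M f)|\leqslant
\frac{|u_0(Y_0)|+\sum_k\theta_k+\sum_{k\leqslant N}\delta_k\te_kG(Y_{k-1})}{H_{\te,n}}
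+\nu_n^{\te}(G)\sup_{k>N}\delta_k.
\]
Let $n\to\infty$ and then $N\to\infty$.
\end{proof}

\section{The $q$-order ergodic CLT}\label{sec:PR}

The first two subsections only recall the definitions and hypotheses of \cite{PR}.

\subsection{Weights and operators}

To the order $q$ are attached a block length $m_q$ (with $m_1=m_2=1$, and $m_q=\mathscr{C}(q)-1$ for $q\geqslant2$ in the notation of \cite{PR}), coefficients $c^q_0,\dots,c^q_{m_q}$, and two operators $B_q$ and $\mathcal{R}_q$. We write sequences indexed by the position $e$ in a block as polynomials in $s$, for instance $c^q=\sum_ec^q_es^e$, and we let $z$ stand for $\gamma A$. For $0\leqslant e<m_q$, the operators are
\begin{equation}\label{eq:ops}
\begin{aligned}
B_qf(x,y,\gamma,e)&=\Q_\gamma[U^q_e(\gamma A)f](x)-U^q_e(\gamma A)f(y),\\
\mathcal{R}_qf(x,\gamma,e)&=V^q_e(\gamma A)f(x)-\Q_\gamma[U^q_e(\gamma A)f](x),
\end{aligned}
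\end{equation}
where $U^q=\sum_eU^q_e(z)s^e$ and $V^q=\sum_eV^q_e(z)s^e$ are the following polynomials.

For $q=1$, $c^1=1$, $U^1=1$ and $V^1=1+z$. For $q\geqslant2$, let $m=m_q$ and $S=1+s+\dots+s^{m-1}$. A real parameter $\lambda=(\lambda^h_k)$ defines the polynomials
\[
L(s,z)=\sum_{\substack{k\geqslant0,\ l\geqslant1\\ k+l<m}}\frac{\lambda^l_k+\dots+\lambda_k^{m-1-k}}{(q+l)!}\,s^kz^l,
\qquad
K=z^q\,\frac{L(s,z)-L(s,s-1)}{z-(s-1)}.
\]
The admissibility condition $\lambda\in\boldsymbol{\lambda}^q$ and the definition of $c^q$ say that there are polynomials $Z_l(s)$ of degree at most $m-m_l$, with $Z_q=1$, such that
\begin{equation}\label{eq:Z}
Z_1=\frac S{q!}+L(s,s-1),\qquad
Z_{l+1}c^{l+1}=\frac S{(q-l)!}+(s^{m_l}-1)Z_l\quad(1\leqslant l<q).
\end{equation}
Then
\begin{equation}\label{eq:UV}
U^q=S-KU^1-\sum_{l=1}^{q-1}z^{q-l}Z_lU^l,\qquad
V^q=S\sum_{i=0}^q\frac{z^i}{i!}+z^qL(s,z)-KV^1-\sum_{l=1}^{q-1}z^{q-l}Z_lV^l.
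\end{equation}

The formulas of \cite[Section 3.1]{PR} are the coefficients of $s^e$ in these relations, with $Z_l=\sum_j\zeta_j^{q,q-l+1}s^j$. The second relation in \eqref{eq:Z} is their system $M^{q,p}\zeta^{q,p-1}=N^{q,p}(\zeta^{q,p})$ when $p=q-l+1\geqslant3$, and their definition of $c^q$ when $l=q-1$. In \eqref{eq:UV}, the terms preceding $K$ give the first line of their definitions of $B_q$ and $\mathcal{R}_q$. The term in $K$ gives the second line, since the quotient of $z^l-(s-1)^l$ by $z-(s-1)$ is $\sum_{i<l}z^i(s-1)^{l-1-i}$. The sum over $l$ gives the last two lines.

For example, $c^2=(1+s)/2$ and $U^2=1-z/2$. With $m_3=2$ and $\lambda=0$, one finds $c^3=(1+4s+s^2)/3$, $U^3_0=1-2z/3+z^2/6$ and $U^3_1=1-z/3$.

From now on $m=m_q$, and $e_n=(n-1)\bmod m$ is the position of step $n$ in its block. With $\gamma_0=0$ and a constant $C_{\gamma,\eta}\neq0$, the steps and weights satisfy
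\begin{equation}\label{eq:weights}
\gamma_n=\gamma_{n-1}\ \text{ if }e_n\neq0,\qquad
\eta_n=C_{\gamma,\eta}\big(c^q_{e_n}\gamma_n+\one_{e_n=0}\,c^q_m\gamma_{n-1}\big).
\end{equation}

\subsection{Assumptions on the random measures}

Here $\te_n=\te_q(\gamma_n,e_n)$ is non-increasing and $\epsilon_n=\epsilon_{\X}(\gamma_n)$. The functions $\te_q$, $\epsilon_{\X}$ and $\epsilon_{\mathcal{GC}}$ are non-negative, and the last two are increasing. As before, $H_{\te,n}$ and $H_{\epsilon,n}$ tend to infinity.

\paragraph{Weak approximation assumption.}
We have $\nu_n^{\te}(\M_qf)\to\nu(\M_qf)$ a.s. and, for all $x$, $\gamma$ and $e$,
\[
\mathcal{E}_q\quad\equiv\quad
|\mathcal{R}_qf(x,\gamma,e)-\te_q(\gamma,e)\M_qf(x)|\leqslant\te_q(\gamma,e)\Lambda(x,\gamma),
\qquad\Lambda(x,\gamma)=\sum_{i=1}^rg_i(x)\,\tilde{\E}\tilde{\Lambda}_i(x,\gamma).
\]
The $g_i\geqslant0$ are locally bounded Borel functions with $\sup_n\nu_n^{\te}(g_i)<\infty$ a.s. The $\tilde{\Lambda}_i\geqslant0$ are random fields on an auxiliary probability space with $\tilde{\E}\sup_{x,\gamma}\tilde{\Lambda}_i<\infty$. Each of them satisfies almost surely one of the following conditions.
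\begin{enumerate}[label=\textbf{\Roman*)}]
\item As $\gamma\to0$, $\tilde{\Lambda}_i(\cdot,\gamma)\to0$ uniformly on compact sets, and $\lim_{x\to\infty}\sup_{\gamma\leqslant\underline{\gamma}}\tilde{\Lambda}_i(x,\gamma)=0$ for some random $\underline{\gamma}>0$.
\item As $\gamma\to0$, $g_i\tilde{\Lambda}_i(\cdot,\gamma)\to0$ uniformly on $E$.
\end{enumerate}

\paragraph{Growth and Step Weight assumptions.}
There are square integrable martingale increments $(\X_n)$ satisfying the Lindeberg condition $\mathcal{GC}$ (ii), with $\E_{n-1}\X_n^2=\epsilon_n\V f(Y_{n-1})$ and $\nu_n^\epsilon(\V f)\to\nu(\V f)$ a.s. Moreover, for some $\rho\in[1,2]$ and some Borel function $g\geqslant0$, almost surely,
\begin{align*}
\mathcal{GC}_{Q,q}\quad&\equiv\quad\E_{n-1}|B_qf(Y_{n-1},Y_n,\gamma_n,e_n)-\X_n|^\rho\leqslant C_f\,\epsilon_{\mathcal{GC}}(\gamma_n)g(Y_{n-1}),\\
\mathcal{SW}_{\mathcal{GC},\gamma}\quad&\equiv\quad\sum_nH_{\epsilon,n}^{-\rho/2}\,\epsilon_{\mathcal{GC}}(\gamma_n)g(Y_{n-1})<\infty.
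\end{align*}

\begin{remark}
A few indices are misprinted in \cite{PR}, and we read them as the proofs there require.
\begin{enumerate}[label=(\alph*)]
\item The block length is $m_q$, although it is sometimes printed $q-1$. Step $n$ has position $e_n$, and an operator of order $l$ is evaluated at the positions $0,\dots,m_l-1$.
\item $\mathcal{SW}_{\mathcal{GC},\gamma}$ is printed with $g(Y_n)$. The form above is the one used in their proof, and it follows from the printed one when the steps are non-increasing.
\item $\X_n$ is $\mathcal{F}_n$-measurable. Conditioning on $Y_{n-1}$ alone, as in \cite{PR}, is no more general. Indeed the hypotheses then involve $\X_n$ only through the law of $(Y_{n-1},Y_n,\X_n)$. So we may take $\X_n$ to be a function of $(Y_{n-1},Y_n)$ and of an independent uniform variable revealed at time $n$, and the two conditionings agree.
\end{enumerate}
\end{remark}

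\subsection{Statement and proof}

All we need to know about the recursive definitions is the following identity.

\begin{lemma}\label{le:poly}
$V^q-sU^q=zc^q+1-s^m$. Equivalently,
\[
V^q_0=1+c^q_0z,\qquad V^q_e=U^q_{e-1}+c^q_ez\quad(0<e<m),\qquad U^q_{m-1}=1-c^q_mz.
\]
\end{lemma}

\begin{proof}
Let $D^l=V^l-sU^l$, so that $D^1=z-(s-1)$ as claimed. If the claim holds for $l<q$, then \eqref{eq:Z} gives $Z_lD^l=zZ_lc^l-Z_{l+1}c^{l+1}+S/(q-l)!$. Hence, by telescoping,
\[
\sum_{l=1}^{q-1}z^{q-l}Z_lD^l=z^qZ_1-zc^q+S\sum_{i=1}^{q-1}\frac{z^i}{i!}
=z^qL(s,s-1)-zc^q+S\sum_{i=1}^{q}\frac{z^i}{i!}.
\]
Since $z^qL(s,z)-KD^1=z^qL(s,s-1)$, \eqref{eq:UV} leaves $D^q=zc^q+(1-s)S$.
\end{proof}

\begin{theorem}[{Pag\`es and Rey \cite[Theorem 3.2]{PR}}]\label{th:PR}
Let $q\geqslant1$ with $\boldsymbol{\lambda}^q$ not empty, and let $f\in\mathcal{D}(A)$ be such that \eqref{eq:ops} is well defined. Assume \eqref{eq:weights}, $\mathcal{E}_q$, $\mathcal{GC}_{Q,q}$ and $\mathcal{SW}_{\mathcal{GC},\gamma}$, and suppose that $\sqrt{H_{\epsilon,n}}/H_{\te,n}\to\hat l\in[0,\infty]$.
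\begin{enumerate}[label=\textbf{\Alph*.}]
\item If $\hat l=\infty$, then $\dfrac{H_n\,\nu_n^\eta(Af)}{C_{\gamma,\eta}\sqrt{H_{\epsilon,n}}}\to\mathcal{N}\big(0,\nu(\V f)\big)$ in law.
\item If $0<\hat l<\infty$, then $\dfrac{H_n\,\nu_n^\eta(Af)}{C_{\gamma,\eta}\sqrt{H_{\epsilon,n}}}\to\mathcal{N}\big(\hat l^{-1}\nu(\M_qf),\nu(\V f)\big)$ in law.
\item If $\hat l=0$, then $\dfrac{H_n\,\nu_n^\eta(Af)}{C_{\gamma,\eta}H_{\te,n}}\to\nu(\M_qf)$ in probability.
\end{enumerate}
If $\V f=0$, the convergence in \textbf{C} is almost sure.

The same holds when $A$ is extended linearly to a larger class of Borel functions and $Af\in\mathcal{C}_b(E)$, provided that $f$ is bounded or, more generally, that
\begin{equation}\label{eq:bd}
f(Y_n)\big/\big(\sqrt{H_{\epsilon,n}}+H_{\te,n}\big)\to0
\end{equation}
in probability (almost surely for the almost sure statement).
\end{theorem}

\begin{remark}
In \cite{PR} the generator is defined on $\mathcal{D}(A)\subset\mathcal{C}_0(E)$ and the block expansion is stated for $f\in\mathcal{D}(A)$, so \eqref{eq:bd} is automatic. It also holds in probability whenever $(f(Y_n))$ is tight. For an extended generator it cannot be omitted. Take Brownian motion on $\mathbb{R}$ together with an isolated absorbing point, which carries $\nu$. Let $\Q_\gamma=P_\gamma$, $Y_0=0$, $f(x)=x$ on $\mathbb{R}$, $q=1$, $\epsilon_n=\gamma_n=n^{-1/2}$ and $\te_n=\gamma_n^2$. The other hypotheses of \textbf{A} hold with $\X_n=Y_{n-1}-Y_n$, $\M_1f=0$ and $\V f=1$, and yet $T_n=0$.
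\end{remark}

\begin{proof}[Proof of Theorem \ref{th:PR}]
We may assume $C_{\gamma,\eta}=1$.

\medskip\noindent\textbf{Step 1. The correctors.}
Take $u_0=f$ and $u_n=U^q_{e_n}(\gamma_nA)f$. By Lemma \ref{le:poly},
\begin{equation}\label{eq:end}
u_n=f-c^q_m\gamma_nAf\qquad\text{when $m$ divides $n$.}
\end{equation}
Moreover $\eta_nAf+u_{n-1}=V^q_{e_n}(\gamma_nA)f$. For $e_n\neq0$ this is the middle relation of the lemma, since $\gamma_{n-1}=\gamma_n$. For $e_n=0$ both sides equal $f+c^q_0\gamma_nAf$, by \eqref{eq:weights} and \eqref{eq:end}. Comparing \eqref{eq:BR} with \eqref{eq:ops}, we get
\[
B_n=B_qf(Y_{n-1},Y_n,\gamma_n,e_n),\qquad R_n=\mathcal{R}_qf(\cdot,\gamma_n,e_n).
\]

\noindent\textbf{Step 2. The assumptions.}
The growth and step weight assumptions now give $\mathcal{GC}$ with $\sigma^2=\nu(\V f)$. For $\mathcal{E}$, take $\M=\M_q$, $\theta_n=0$, $G=1+\sum_ig_i$ and $\delta_n=\sup_x\Lambda(x,\gamma_n)/G(x)$, which is finite. Only $\delta_n\to0$ has to be checked. Choose $x_n\in E$ such that
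\[
\frac{\delta_n}2\leqslant\frac{\Lambda(x_n,\gamma_n)}{G(x_n)}=\sum_{i=1}^r\tilde{\E}\Big[\frac{g_i(x_n)}{G(x_n)}\tilde{\Lambda}_i(x_n,\gamma_n)\Big].
\]
The two halves of \textbf{I)} together imply that $\tilde{\Lambda}_i(\cdot,\gamma)\to0$ uniformly on $E$. Since $g_i/G\leqslant\min(1,g_i)$, each integrand tends to zero almost surely, under \textbf{I)} as under \textbf{II)}. It is dominated by $\sup_{x,\gamma}\tilde{\Lambda}_i$, so $\delta_n\to0$.

\medskip\noindent\textbf{Step 3. Conclusion.}
Let $n'=m\lfloor n/m\rfloor$. The function $Af$ and the sequences $\eta$, $\epsilon$, $\te$ are bounded. Hence $T_n-T_{n'}=O(1)$, $H_{\epsilon,n'}\sim H_{\epsilon,n}$ and $H_{\te,n'}\sim H_{\te,n}$. By Theorem \ref{th:gen} and \eqref{eq:end},
\[
H_n\nu_n^\eta(Af)=f(Y_{n'})+O(1)+\sqrt{H_{\epsilon,n'}}\;\xi_{n'}+H_{\te,n'}\,\beta_{n'}.
\]
Divide by $\sqrt{H_{\epsilon,n}}$ in cases \textbf{A} and \textbf{B}, and by $H_{\te,n}$ in case \textbf{C}. The first two terms vanish in the limit by \eqref{eq:bd}, and Slutsky's lemma gives the three statements. If $\V f=0$, all the $\X_n$ vanish, so $\xi_n\to0$ a.s. and the limit in \textbf{C} is almost sure.
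\end{proof}

\section{Application - Schemes of weak order $q$}\label{sec:app}

\paragraph{Presentation of the result.}
Theorem \ref{th:PR} assumes that $\boldsymbol{\lambda}^q$ is not empty, and its other hypotheses are checked in \cite{PR} for $q\leqslant2$. Since Theorem \ref{th:gen} leaves the correctors free, we can start instead from the weak order of the scheme and discard the recursive definitions altogether.

Let $f\in\mathcal{D}(A^{q+1})$. We assume that there are Borel functions $\M f$ and $G\geqslant1+|\M f|$, and a function $\delta$ with $\delta(\gamma)\to0$ as $\gamma\to0$, such that
\[
\mathcal{W}_q\quad\equiv\quad
\big|(P_\gamma-\Q_\gamma)A^jf-\one_{j=0}\,\gamma^{q+1}\M f\big|\leqslant\delta(\gamma)\,\gamma^{q+1-j}\,G,\qquad0\leqslant j\leqslant q+1.
\]
For $j=0$ this identifies the leading term of the local error. For $j\geqslant1$ it asks less than a local error of order $\gamma^{q+1}$. Exact simulation satisfies $\mathcal{W}_q$ with $\M f=0$ and $G=1$.

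\begin{theorem}\label{th:weak}
Let $q\geqslant1$, $f\in\mathcal{D}(A^{q+1})$, $\epsilon_n=\gamma_n$ and $\te_n=\gamma_n^{q+1}$, where $(\gamma_n)$ is non-increasing and $H_{\te,n}\to\infty$. Suppose that $\sum_n|\eta_n-w_n\gamma_n|<\infty$ for a periodic real sequence $(w_n)$ of mean one. Assume $\mathcal{W}_q$ and, almost surely,
\[
\sup_n\nu_n^{\te}(G)<\infty,\qquad\nu_n^{\te}(\M f)\to\nu(\M f),\qquad\nu_n^\gamma(fAf)\to\nu(fAf).
\]
Then statements \textbf{A}, \textbf{B} and \textbf{C} of Theorem \ref{th:PR} hold with $C_{\gamma,\eta}=1$, with $\M$ in place of $\M_q$, and with $-2\nu(fAf)$ in place of $\nu(\V f)$.
\end{theorem}

\begin{remark}
The plain weights $\eta=\gamma$ are allowed, in agreement with the mean square bounds of \cite{CDC}. So are the weights \eqref{eq:weights} with $C_{\gamma,\eta}=1$, and their only relevant property is $\sum_ec^q_e=m$. In all cases $H_n=\Gamma_n+O(1)$, by Abel summation. If $\gamma_n\sim n^{-1/(2q+1)}$, we are in case \textbf{B}, and
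\[
n^{q/(2q+1)}\,\nu_n^\eta(Af)\longrightarrow\mathcal{N}\Big(2\nu(\M f),\,-\frac{4q}{2q+1}\nu(fAf)\Big)\quad\text{in law.}
\]
\end{remark}

\subsection{Infinitesimal approximation}

Let $m$ now denote a period of $w$. For $n\geqslant0$, consider the power series
\[
\pi_n(z)=\frac z{\mathrm{e}^{mz}-1}\sum_{i=0}^{m-1}w_{n+1+i}\,\mathrm{e}^{iz}.
\]
For $w=1$ this is the generating function of the Bernoulli numbers. Since $w$ is periodic with mean one,
\begin{equation}\label{eq:pi}
\pi_n(0)=1,\qquad\mathrm{e}^z\pi_n(z)=\pi_{n-1}(z)+w_nz.
\end{equation}
Let $p_n$ be the truncation of $\pi_n$ at degree $q+1$; there are at most $m$ distinct such polynomials. We take $u_0=p_0(\gamma_1A)f$ and $u_n=p_n(\gamma_nA)f$, so that $\|u_n-f\|_\infty=O(\gamma_n)$.

\begin{lemma}\label{le:E}
Under the assumptions of Theorem \ref{th:weak}, these correctors satisfy $\mathcal{E}$.
\end{lemma}

\begin{proof}
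For $h\in\mathcal{D}(A^k)$, Taylor's formula and the strong continuity of $(P_t)$ give $P_\gamma h=\sum_{i\leqslant k}\gamma^iA^ih/i!+o(\gamma^k)$ uniformly on $E$. Apply this to $h=A^jf$ with $k=q+1-j$, and set $v_n=p_{n-1}(\gamma_nA)f$. By \eqref{eq:pi},
\[
P_{\gamma_n}u_n=v_n+w_n\gamma_nAf+o(\te_n).
\]
By $\mathcal{W}_q$ and $p_n(0)=1$, we also have $(P_{\gamma_n}-\Q_{\gamma_n})u_n=\te_n\M f+o(\te_n)G$. Therefore, uniformly on $E$,
\[
R_n=\te_n\M f+o(\te_n)G+(\eta_n-w_n\gamma_n)Af+(u_{n-1}-v_n).
\]
The last two terms have summable sup norms, because $\|u_{n-1}-v_n\|_\infty\leqslant C(\gamma_{n-1}-\gamma_n)$ for $n\geqslant2$.
\end{proof}

\subsection{Growth control}

\begin{lemma}\label{le:GC}
Under the assumptions of Theorem \ref{th:weak}, $\mathcal{GC}$ holds with $\X_n=B_n$ and $\sigma^2=-2\nu(fAf)$.
\end{lemma}

\begin{proof}
Condition (iii) is trivial, and so is (ii) because the $B_n$ are uniformly bounded. For (i), let $\Sigma_n=\sum_{k\leqslant n}\mathrm{Var}(f(Y_k)\vert\mathcal{F}_{k-1})$. By Minkowski's inequality,
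\[
\Big|\Big(\sum_{k\leqslant n}\E_{k-1}B_k^2\Big)^{1/2}-\Sigma_n^{1/2}\Big|\leqslant\Big(\sum_{k\leqslant n}\|u_k-f\|_\infty^2\Big)^{1/2}=o(\sqrt{\Gamma_n}).
\]
So it suffices to show that $\Sigma_n/\Gamma_n\to\sigma^2$ a.s. Telescoping once more, with the martingale $N_n=\sum_{k\leqslant n}(\E_{k-1}f^2(Y_k)-f^2(Y_k))$, we have
\[
\Sigma_n=N_n+f^2(Y_n)-f^2(Y_0)+\sum_{k\leqslant n}\big(f^2-(\Q_{\gamma_k}f)^2\big)(Y_{k-1}).
\]
By $\mathcal{W}_q$, the uniformly bounded functions $\Q_\gamma f$ and $f+\gamma Af$ differ by $O(\gamma^2+\gamma^{q+1}G)$. Hence $f^2-(\Q_\gamma f)^2=-2\gamma fAf+O(\gamma^2+\gamma^{q+1}G)$, and the last sum equals
\[
-2\Gamma_n\nu_n^\gamma(fAf)+O\Big(\sum_{k\leqslant n}\gamma_k^2+H_{\te,n}\,\nu_n^{\te}(G)\Big)=\Gamma_n(\sigma^2+o(1))\quad a.s.
\]
Let $b_n=\Gamma_n+\Sigma_n$, which is predictable. The square function is $2\|f\|_\infty$-Lipschitz on the range of $f$, so $\E_{n-1}(N_n-N_{n-1})^2\leqslant4\|f\|_\infty^2(b_n-b_{n-1})$. As $\sum_n(b_n-b_{n-1})/b_n^2<\infty$, Proposition \ref{pr:HH} \textbf{B} gives $N_n=o(b_n)$ a.s. Thus $\Sigma_n=\sigma^2\Gamma_n+o(\Gamma_n+\Sigma_n)$ a.s., which proves the claim.
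\end{proof}

\subsection{Proof of Theorem \ref{th:weak}}

By Lemmas \ref{le:E} and \ref{le:GC}, Theorem \ref{th:gen} applies, and the $u_n$ are uniformly bounded. Divide \eqref{eq:exp} by $\sqrt{\Gamma_n}$ in cases \textbf{A} and \textbf{B}, and by $H_{\te,n}$ in case \textbf{C}. \qed

\end{document}
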